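\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}

\title[Conformal volume of a free boundary]{A Sharp Conformal Property of the Boundary of a Free Boundary Minimal Submanifold in the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the three-dimensional case of a conjecture of Fraser and Schoen: the boundary of a free boundary minimal submanifold of the unit ball has the largest area in its conformal orbit. We also show that, in large dimensions, the analogous statement for stationary varifolds is false.
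\end{abstract}
\maketitle

\section{Introduction}
Consider a compact, immersed, $k$-dimensional minimal submanifold, $\Sigma$, of the closed unit ball $\bar{\mathbb{B}}^n\subset \Real^n$ whose boundary lies in $\mathbb{S}^{n-1}$ and whose outward conormal is the position vector. Such a $\Sigma$ is called a \emph{free boundary minimal submanifold}. Let $\mathrm{Mob}(\mathbb{B}^n)$ be the group of M\"obius transformations of the ball and write $|\cdot|$ for Euclidean volume, counted with multiplicity. The \emph{conformal volume} of the boundary, in the sense of Li and Yau \cite{LiYau}, is
$$
\lambda_c[\partial\Sigma]=\sup_{f\in \mathrm{Mob}(\mathbb{B}^n)}|f(\partial \Sigma)|.
$$
Fraser and Schoen \cite[Conjecture 3.7]{FS13} conjectured that the supremum is attained at the identity, that is,
\begin{equation}\label{FSEqn}
|f(\partial\Sigma)|\leq |\partial \Sigma| \quad\mbox{for all } f\in \mathrm{Mob}(\mathbb{B}^n).
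\end{equation}
See also \cite[Open Question 9]{LiSurvey} and the recent discussion by Zhu \cite[Section 1.1]{Zhu}.

When $k=2$, \eqref{FSEqn} is a theorem of Fraser and Schoen \cite{FS11,FS13}. For $k\geq 3$, three partial results are recorded in \cite{FS13}. The inequality holds for cones, by work of El Soufi and Ilias \cite{ElSoufiIlias}. It holds to second order at the identity \cite[Theorem 3.8]{FS13}. Finally, Brendle \cite{Brendle} proved the bound $|\Sigma|\geq|\mathbb{B}^k|$, which corresponds to letting $f$ degenerate at a point of $\partial\Sigma$. To our knowledge, \eqref{FSEqn} has not been established in any dimension $k\geq 3$.

Using a comparison with cones, in the manner of Choe and Gulliver \cite{ChoeGulliver} (a similar comparison appears in Bernstein \cite{Bernstein}), we prove the conjecture for $k=3$ in every codimension:

\begin{thm}\label{MainThm}
Let $\Sigma$ be a three-dimensional free boundary minimal submanifold of $\bar{\mathbb{B}}^n$, $n\geq 4$. For every $f\in \mathrm{Mob}(\mathbb{B}^n)$,
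$$
|f(\partial\Sigma)|\leq|\partial \Sigma|.
$$
Equality holds if and only if either $f$ is orthogonal or each component of $\Sigma$ is an equatorial three-ball containing $f^{-1}(\mathbf{0})$. In particular,
$$
\lambda_c[\partial\Sigma]=|\partial\Sigma|=3|\Sigma|.
$$
\end{thm}

\begin{rem}\label{MethodRem}
In \cite{Bernstein}, the conformal length of the ideal boundary of a minimal surface in $\mathbb{H}^n$ is bounded by comparing the surface with the cone over each point $p_0\in\mathbb{H}^n$ in turn (see also Nguyen \cite{Nguyen}). The comparison comes from a vector field whose tangential divergence is smallest on cones over $p_0$. Our argument has a similar feature for each $p_0=f^{-1}(\mathbf{0})$, but our competitors have two vertices. They are the Euclidean cones ruled by lines parallel to $p_0$, and in the Poincar\'e model these are also hyperbolic cones over $p_0$. The vector field must therefore have zero divergence on all of them and nonnegative divergence on every other three-plane. For $k=2$ a point source outside the ball does this \cite{FS13}, and Brendle's field \cite{Brendle} adds a line source. Our field contains both of these. The new ingredient is a correction term that is not a gradient and has no flux through the sphere. A different non-gradient field was used by Brendle and Hung \cite{BrendleHung} for the prescribed point problem.
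\end{rem}

Theorem \ref{MainThm} lets one control minimal submanifolds of hyperbolic space by Euclidean ones with the same boundary. Identify $\mathbb{H}^n$ with $\mathbb{B}^n$ by means of the Poincar\'e model.

\begin{cor}\label{HypCor}
Let $\Sigma$ be as in Theorem \ref{MainThm}. Let $\Gamma\subset\mathbb{H}^n$ be a three-dimensional minimal submanifold whose closure in $\bar{\mathbb{B}}^n$ is a $C^1$ manifold with boundary $\partial \Sigma$ that meets $\mathbb{S}^{n-1}$ orthogonally. For all $p_0\in\mathbb{H}^n$ and $t>0$,
$$
Vol_{\mathbb{H}^n}\big(\Gamma\cap B_t^{\mathbb{H}^n}(p_0)\big)\leq \frac{|\Sigma|}{|\mathbb{B}^3|}\, Vol_{\mathbb{H}^3}\big(B_t^{\mathbb{H}^3}\big).
$$
\end{cor}

The proof of the inequality in Theorem \ref{MainThm} uses only the first variation formula. Hence, as for $k=2$, it applies to every varifold that is stationary with free boundary (see Section \ref{BackgroundSec} for the definition). It is natural to hope that a better vector field would settle all dimensions at once. This is not possible:

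\begin{thm}\label{CounterThm}
For every sufficiently large $k$, there is a $k$-varifold in $\bar{\mathbb{B}}^{k+1}$ that is stationary with free boundary, has absolutely continuous weight measure, and violates \eqref{FSEqn}. That is, if $\sigma$ is its boundary measure, then there is an $f\in\mathrm{Mob}(\mathbb{B}^{k+1})$ whose conformal factor, $u$, satisfies
$$
\int_{\mathbb{S}^k}u^{k-1}\,d\sigma>\sigma(\mathbb{S}^k).
$$
\end{thm}

\begin{rem}
These varifolds are not rectifiable, so Theorem \ref{CounterThm} does not disprove the conjecture of Fraser and Schoen. For smooth submanifolds of dimension $k\geq 4$ we neither prove nor disprove \eqref{FSEqn}. What Theorem \ref{CounterThm} shows is that, for large $k$, a proof has to use more about $\Sigma$ than its stationarity as a varifold.
\end{rem}

Finally, the two theorems suggest that there is a critical dimension:
\begin{conj}
There is a $k_*\geq 3$ so that \eqref{FSEqn} holds for all $k$-varifolds that are stationary with free boundary if and only if $k\leq k_*$.
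\end{conj}

\section{Background}\label{BackgroundSec}
We first recall the form of the conformal factor. For $\by\in\Real^n$ with $|\by|>1$, the inversion
$$
\bx\mapsto \by+(|\by|^2-1)\frac{\bx-\by}{|\bx-\by|^2}
$$
preserves $\bar{\mathbb{B}}^n$, sends $\by/|\by|^2$ to $\mathbf{0}$, and multiplies lengths by
\begin{equation}\label{FactorEqn}
u(\bx)=\frac{|\by|^2-1}{|\bx-\by|^2}.
\end{equation}
Every $f\in \mathrm{Mob}(\mathbb{B}^n)$ that is not orthogonal is such an inversion followed by an orthogonal map. In this case $f^{-1}(\mathbf{0})=\by/|\by|^2$ and
\begin{equation}\label{ImageEqn}
|f(\partial\Sigma)|=\int_{\partial\Sigma}u^{k-1}\,dVol_{\partial\Sigma}.
\end{equation}

Given a $k$-plane $P$ and a vector field $\bX$, let $\Div_P\bX$ be the trace of $D\bX$ over $P$. We write $\mathbf{v}^\top$ and $\mathbf{v}^\perp$ for the components of a vector tangent and normal to $P$. If $\Sigma$ is a free boundary minimal submanifold, then the first variation formula reads
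\begin{equation}\label{FirstVarEqn}
\int_\Sigma \Div_{T\Sigma}\bX\, dVol_\Sigma=\int_{\partial\Sigma}\bX\cdot\bx\, dVol_{\partial\Sigma}.
\end{equation}
Taking $\bX=\bx$ gives $k|\Sigma|=|\partial\Sigma|$.

A $k$-varifold, $V$, in a closed ball $\Omega\subset \Real^n$ is a finite Radon measure on the product of $\Omega$ with the Grassmannian of $k$-planes; see \cite[Chapter 8]{Simon}. Let $\nu$ be the outward unit normal to $\partial \Omega$. We say $V$ is \emph{stationary with free boundary} if there is a finite nonnegative measure $\sigma$ on $\partial\Omega$, its \emph{boundary measure}, so that
\begin{equation}\label{VarifoldEqn}
\int \Div_P\bX(\bx)\,dV(\bx,P)=\int_{\partial\Omega}\bX\cdot\nu\,d\sigma
\end{equation}
for all $C^1$ vector fields $\bX$. In view of \eqref{ImageEqn}, the meaning of \eqref{FSEqn} for such a varifold is $\int u^{k-1}d\sigma\leq\sigma(\partial\Omega)$.

In Sections \ref{FieldSec} and \ref{ProofSec} it is convenient to place $\by$ at the origin. Set
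$$
r=\frac{1}{|\by|-1}, \qquad \be=-\frac{\by}{|\by|}, \qquad \mu=\frac{1}{r+1}\in(0,1).
$$
The similarity $\bx\mapsto r(\bx-\by)$ takes $\bar{\mathbb{B}}^n$ to the closed ball, $\Omega$, with center $(r+1)\be$ and radius $r$. In the new coordinates, let
\begin{equation}\label{CoordEqn}
R=|\bx|,\qquad q=\frac{1}{2}R^2,\qquad s=\bx\cdot\be,\qquad w=s-1-\frac{\mu}{2}(R^2-1).
\end{equation}
Then
\begin{equation}\label{OmegaEqn}
\Omega=\set{w\geq0},\qquad \partial\Omega=\set{w=0},\qquad u=\frac{2r+1}{R^2},
\end{equation}
and $1\leq s\leq R$ on $\Omega$.

\section{Vector fields adapted to cones}\label{FieldSec}

We describe a family of vector fields whose divergence vanishes on every three-plane containing $\bx$ and $\be$. Given a smooth function $G(q,s)$, let
\begin{equation}\label{FieldEqn}
\bX_G=\alpha\,\bx+\beta\,\be,\qquad \alpha=-sG_q-G_s,\qquad \beta=2G+2qG_q+sG_s.
\end{equation}
Here and below, subscripts denote partial derivatives in the variables $(q,s)$. On a three-dimensional subspace containing $\be$, the function $(R^2-s^2)G$ is the classical Stokes stream function of $\bX_G$.

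\begin{lem}\label{DivLem}
For any three-plane $P$,
$$
\Div_P\bX_G=a|\bx^\perp|^2-2b\,\bx^\perp\cdot\be^\perp+c|\be^\perp|^2,
$$
where
\begin{equation}\label{abcEqn}
\begin{aligned}
a&=-\alpha_q=sG_{qq}+G_{qs},\\
2b&=\alpha_s+\beta_q=3G_q+2qG_{qq}-G_{ss},\\
c&=-\beta_s=-3G_s-2qG_{qs}-sG_{ss}.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
As $\nabla q=\bx$ and $\nabla s=\be$,
$$
\Div_P\bX_G=3\alpha+\alpha_q|\bx^\top|^2+(\alpha_s+\beta_q)\,\bx^\top\cdot\be^\top+\beta_s|\be^\top|^2.
$$
Differentiating \eqref{FieldEqn} gives the second expression in each line of \eqref{abcEqn}. From these one reads off
$$
3\alpha+2q\alpha_q+s(\alpha_s+\beta_q)+\beta_s=0.
$$
Subtract this from the previous formula and use $|\bx|^2=2q$, $\bx\cdot\be=s$ and $|\be|^2=1$.
\end{proof}

We write $Q_G$ for the symmetric matrix
$$
Q_G=\begin{pmatrix}a&-b\\-b&c\end{pmatrix}.
$$
It depends linearly on $G$. Where $Q_G$ is positive definite, $\Div_P\bX_G\geq0$, with equality only when $P$ contains both $\bx$ and $\be$.

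The flux of $\bX_G$ through $\partial\Omega$ depends only on the boundary values of $G$. In dimension three, the values we need are very simple.

\begin{lem}\label{FluxLem}
If $G=R^{-2}$ on $\partial\Omega$, then, on $\partial\Omega$,
$$
\bX_G\cdot\nu=\frac{1-u^2}{2r(r+1)}.
$$
\end{lem}
\begin{proof}
Let $Y=r+1$ and $N=2r+1$. On $\partial\Omega$ one has $R^2=2Ys-N$ and $r\nu=\bx-Y\be$. Let $g(s)=G(Ys-\frac{N}{2},s)$, so $g'=YG_q+G_s$. By \eqref{FieldEqn},
$$
r\,\bX_G\cdot\nu=\alpha(2q-Ys)+\beta(s-Y)=2(s-Y)g-(R^2-s^2)g'.
$$
By hypothesis, $g=R^{-2}$ and $g'=-2YR^{-4}$. As $2Ys=R^2+N$,
$$
2Yr\,\bX_G\cdot\nu=\frac{2(R^2+N-2Y^2)}{R^2}+\frac{4Y^2R^2-(R^2+N)^2}{R^4}=1-\frac{N^2}{R^4}.
$$
The claim follows from \eqref{OmegaEqn}.
\end{proof}

We also record the two standard examples, which are a point source at the origin and a uniform source along the ray in the direction $-\be$.

\begin{lem}\label{SourceLem}
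Let
$$
G^{0}=\frac{1}{R(R+s)}\quad\mbox{and}\quad G^{1}=\frac{1}{R+s}.
$$
For $G^0$ one has $a=3R^{-5}$ and $b=c=0$. The matrix $Q_{G^1}$ is positive definite on $\Omega$.
\end{lem}
\begin{proof}
Note that $\partial_q=R^{-1}\partial_R$. For $G^0$, \eqref{FieldEqn} gives $\alpha=R^{-3}$ and $\beta=0$. For $G^1$, it gives $\alpha=R^{-1}(R+s)^{-1}$ and $\beta=(R+s)^{-1}$. Hence, for $G^1$,
$$
a=\frac{2R+s}{R^3(R+s)^2},\qquad b=-\frac{1}{R(R+s)^2},\qquad c=\frac{1}{(R+s)^2},
$$
and so $ac-b^2=R^{-3}(R+s)^{-3}>0$.
\end{proof}

\section{Proof of the main theorem}\label{ProofSec}

By Lemmas \ref{DivLem} and \ref{FluxLem}, we have to extend $R^{-2}$ from $\partial\Omega$ to a function $G$ on $\Omega$ for which $Q_G$ is positive definite. The extension is explicit. It is affine in $\mu$, which allows all M\"obius transformations to be treated together.

\begin{prop}\label{KeyProp}
The function
\begin{equation}\label{GEqn}
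G=\frac{1-\frac{\mu}{2}}{R(R+s)}+\frac{\frac{\mu}{2}}{R+s}+\frac{1}{R^2(R+1)}+\frac{3w}{R^4(R+1)}
\end{equation}
is smooth on $\Omega$ and equals $R^{-2}$ on $\partial\Omega$. Moreover, $Q_G$ is positive definite on $\Omega$.
\end{prop}
\begin{proof}
Smoothness is clear as $R\geq s\geq1$ on $\Omega$. On $\partial\Omega$ one has $w=0$, which may be rewritten as
$$
R+s=(R+1)\Big(1-\frac{\mu}{2}+\frac{\mu}{2}R\Big).
$$
Thus, on $\partial \Omega$, the first two terms of \eqref{GEqn} sum to $R^{-1}(R+1)^{-1}$ and the last term vanishes. It follows that $G=R^{-2}$ there.

By Lemma \ref{SourceLem}, it is enough to prove that $Q_{\tilde G}$ is positive definite, where
$$
\tilde G=G-\frac{\mu}{2}G^1=\Big(1-\frac{\mu}{2}\Big)G^0+H+3wK
$$
and
$$
H=\frac{1}{R^2(R+1)},\qquad K=\frac{1}{R^4(R+1)}.
$$
As $w_q=-\mu$ and $w_s=1$, \eqref{abcEqn} and Lemma \ref{SourceLem} show that the entries of $Q_{\tilde G}$ are given by
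\begin{align*}
a&=3\Big(1-\frac{\mu}{2}\Big)R^{-5}+sH_{qq}+3swK_{qq}+3(1-2\mu s)K_q,\\
2b&=3H_q+R^2H_{qq}+3w\big(3K_q+R^2K_{qq}\big)-3\mu\big(3K+2R^2K_q\big),\\
c&=-3\big(3K+R^2K_q\big).
\end{align*}
One computes
\begin{align*}
H_q&=-\frac{3R+2}{R^4(R+1)^2},& H_{qq}&=\frac{15R^2+21R+8}{R^6(R+1)^3},\\
K_q&=-\frac{5R+4}{R^6(R+1)^2},& K_{qq}&=\frac{35R^2+57R+24}{R^8(R+1)^3}.
\end{align*}
Hence, $R^6(R+1)^3(a,b,c)=(A,B,C)$, where
\begin{equation}\label{ABCEqn}
\begin{aligned}
A&=3\Big(1-\frac{\mu}{2}\Big)R(R+1)^3+s(15R^2+21R+8)\\
&\qquad+\frac{3sw}{R^2}(35R^2+57R+24)+3(2\mu s-1)(R+1)(5R+4),\\
B&=R^2(3R^2+3R+1)+3w(10R^2+15R+6)+\frac{3\mu}{2}R^2(R+1)(7R+5),\\
C&=3R^2(R+1)(2R+1).
\end{aligned}
\end{equation}
Clearly, $C>0$. The inequality $AC>B^2$ is elementary and is verified in Lemma \ref{PolyLem}. Together these prove that $Q_{\tilde G}$ is positive definite.
\end{proof}

We can now prove Theorem \ref{MainThm}:
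\begin{proof}
There is nothing to prove when $f$ is orthogonal. Otherwise, let $\by$ and $u$ be as in \eqref{FactorEqn} and let $G$ be given by Proposition \ref{KeyProp}. Multiply $\bX_G$ by $2r(r+1)$ and return to the original coordinates. By Lemmas \ref{DivLem} and \ref{FluxLem}, this yields a smooth vector field $\bX$ on $\bar{\mathbb{B}}^n$ with
$$
\bX\cdot\bx=1-u^2\mbox{ on }\mathbb{S}^{n-1}\qquad\mbox{and}\qquad \Div_P\bX\geq0
$$
for all three-planes $P$. Moreover, $\Div_P\bX(\bx)=0$ if and only if $P$ contains the vectors $\bx-\by$ and $\by$. It follows from \eqref{ImageEqn} and \eqref{FirstVarEqn} that
$$
|\partial\Sigma|-|f(\partial\Sigma)|=\int_{\partial\Sigma}(1-u^2)\,dVol_{\partial\Sigma}=\int_\Sigma\Div_{T\Sigma}\bX\,dVol_\Sigma\geq0.
$$
This proves the inequality. Using \eqref{VarifoldEqn} in place of \eqref{FirstVarEqn} proves it for varifolds.

Equality holds if and only if $\bx^\perp=\by^\perp=\mathbf{0}$ on $\Sigma$. This is so when each component is an equatorial ball containing $\by/|\by|^2$. Conversely, suppose $\bx^\perp=\by^\perp=\mathbf{0}$. Then $-\bx$ is tangent to $\Sigma$ and points inward along $\partial\Sigma$, so its flow exists for all positive time and moves points along radial segments. By compactness, each trajectory converges to one of the finitely many points of $\Sigma$ lying over the origin, and it lies in the tangent space at that point. Hence, each component of $\Sigma$ is an equatorial ball. As $\by^\perp=\mathbf{0}$, this ball contains $\by/|\by|^2=f^{-1}(\mathbf{0})$.
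\end{proof}

\begin{proof}[Proof of Corollary \ref{HypCor}]
By Anderson's monotonicity formula \cite[Theorem 1]{Anderson}, the ratio
$$
\frac{Vol_{\mathbb{H}^n}(\Gamma\cap B_t^{\mathbb{H}^n}(p_0))}{Vol_{\mathbb{H}^3}(B_t^{\mathbb{H}^3})}
$$
is non-decreasing in $t$. Pick $f\in\mathrm{Mob}(\mathbb{B}^n)$ with $f(p_0)=\mathbf{0}$. The closure of $f(\Gamma)$ is $C^1$ and meets the sphere orthogonally along $f(\partial\Sigma)$. Hence, by the co-area formula, the ratio tends to $\frac{1}{4\pi}|f(\partial\Sigma)|$ as $t\to\infty$. By Theorem \ref{MainThm}, this is at most $\frac{3}{4\pi}|\Sigma|=|\Sigma|/|\mathbb{B}^3|$.
\end{proof}

\section{Stationary varifolds in large dimensions}\label{CounterSec}

We now prove Theorem \ref{CounterThm}. The examples superpose the cones of Remark \ref{MethodRem}, with a variable density, and pieces of hypersurfaces of revolution. They exploit the fact that, for large $k$, the weight $u^{k-1}$ sees only a thin band of the boundary. The notation of this section is independent of that of Sections \ref{FieldSec} and \ref{ProofSec}.

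Write points of $\Real^{k+1}$, $k\geq3$, as $(\rho\theta,z)$, where $\rho\geq0$ and $\theta\in\mathbb{S}^{k-1}$, and let $d\theta$ be the invariant probability measure on $\mathbb{S}^{k-1}$. We work in the closed ball $\Omega_L$ with center $(\mathbf{0},L)$ and radius $L$. It corresponds to the half-disk
$$
D_L=\set{(\rho,z):\rho\geq0,\ \rho^2+(z-L)^2\leq L^2}.
$$
Let $\gamma_L$ be the semicircular part of $\partial D_L$, parameterized by arclength, $l$, from the south pole $(0,0)$. Denote its unit tangent by $\tau$ and its outward normal by $\nu$. Finally, set
$$
d\sigma_0=\rho^{k-2}\,dl\,d\theta.
$$
Up to a constant, this is the average of the volume measures of the great $(k-1)$-spheres of $\partial\Omega_L$ through the two poles.

\begin{lem}\label{StressLem}
Let $p\geq0$ be a smooth function on $D_L$ and let $M\geq0$ be a smooth field of symmetric $2\times2$ matrices. Suppose
\begin{equation}\label{BalanceEqn}
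\begin{aligned}
\partial_\rho p+\rho\,(\partial_\rho M_{11}+\partial_zM_{12})&=(k-1)M_{22},\\
\partial_z p+\rho\,(\partial_\rho M_{12}+\partial_zM_{22})&=-(k-1)M_{12},
\end{aligned}
\end{equation}
and that $M(\nu,\tau)=0$ on $\gamma_L$. Then there is a $k$-varifold in $\Omega_L$, with absolutely continuous weight measure, that is stationary with free boundary and has boundary measure
$$
\sigma=\big(p+\rho M(\nu,\nu)\big)\sigma_0.
$$
\end{lem}
\begin{proof}
Write $M=\sum_{i=1}^2\lambda_i\,\tau_i\otimes\tau_i$ with $\lambda_i\geq0$ and $\tau_i$ unit vectors depending measurably on $(\rho,z)$. Identify the $(\rho,z)$-plane with the meridian plane, $E_\theta$, through $\theta$. Its orthogonal complement, $E_\theta^\perp$, has dimension $k-1$. Let $V$ be the sum of the following varifolds. The first has weight $p\rho^{k-2}d\rho\,dz\,d\theta$ and planes $E_\theta\oplus W$, where $W$ is uniformly distributed among the hyperplanes of $E_\theta^\perp$. The other two have weights $\lambda_i\rho^{k-1}d\rho\,dz\,d\theta$ and planes $\Real\tau_i\oplus E_\theta^\perp$.

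Both $V$ and $\sigma$ are $O(k)$-invariant, so it suffices to check \eqref{VarifoldEqn} for invariant fields $\bX=(\xi_1\theta,\xi_2)$, where $\xi=(\xi_1,\xi_2)$ depends on $(\rho,z)$. On $E_\theta^\perp$, $D\bX$ is multiplication by $\xi_1/\rho$. Hence, the left hand side of \eqref{VarifoldEqn} is
$$
\int_{D_L}p\,\Div(\rho^{k-2}\xi)+\rho^{k-1}\langle M, D\xi\rangle+(k-1)\rho^{k-2}(\tr M)\,\xi_1\;d\rho\,dz.
$$
Integrate by parts. The interior terms cancel by \eqref{BalanceEqn} and there is no contribution from the axis, as $k\geq3$. What remains is
$$
\int_{\gamma_L}\rho^{k-2}(p\nu+\rho M\nu)\cdot\xi\,dl=\int_{\partial\Omega_L}\bX\cdot\nu\,d\sigma,
$$
where we used $M(\nu,\tau)=0$.
\end{proof}

Our solutions of \eqref{BalanceEqn} are built from the following profiles, which do not depend on $k$.

\begin{lem}\label{ProfileLem}
Let $\delta=\frac{1}{100}$ and $\kappa=\sqrt{2/\delta}$. There are smooth nonnegative functions $\varphi$, $m_0$ and $v$ on $[0,\infty)$, with $\varphi$ supported in $[1-\delta,1+\delta]$ and $m_0,v$ supported in $[0,\frac32)$, that have the following properties. If
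$$
m(\rho)=\int_\rho^\infty\Big(\frac{\varphi'(t)}{t}+\kappa^2\varphi(t)\Big)dt,
$$
then
\begin{equation}\label{StrictEqn}
m_0>|m|\quad\mbox{and}\quad(m_0-|m|)\,v>\kappa^2\varphi^2\quad\mbox{on }[0,1+\delta].
\end{equation}
Moreover,
\begin{equation}\label{GainEqn}
\varphi(1)>m_0(1)+\int_1^\infty(m_0+v)\,dt.
\end{equation}
\end{lem}
\begin{proof}
Choose $\varphi$ with the stated support so that $0\leq\varphi\leq1$, $\varphi(1)=1$ and $\int_1^\infty\varphi\,dt=\delta/2$. Integrating by parts,
$$
m(\rho)=-\frac{\varphi(\rho)}{\rho}+\int_\rho^\infty(t^{-2}+\kappa^2)\varphi\,dt.
$$
As $\kappa^2\int_1^\infty\varphi\,dt=1$, it follows that $|m(1)|\leq\delta/2$. Furthermore, $|m|\leq2$ on $[1,1+\delta]$ and $m=0$ beyond this interval.

Pick a continuous function $0\leq\lambda\leq10$, supported in $[0,1+2\delta]$, with $\lambda\geq\frac14$ on $[0,1+\delta]$, $\lambda(1)=\frac14$, and $\lambda=10$ on $[1+\delta^2,1+\delta]$. Let $\tilde m_0=|m|+\lambda$ and let $\tilde v=\kappa^2\varphi^2/\lambda$, extended by zero off the support of $\varphi$. Then
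$$
\tilde m_0(1)\leq0.255,\qquad\int_1^\infty\tilde m_0\,dt\leq22\delta=0.22,
$$
and
$$
\int_1^\infty\tilde v\,dt\leq\kappa^2\Big(4\delta^2+\frac{\delta}{10}\Big)=0.28.
$$
The sum of these is less than $\varphi(1)=1$. It now suffices to take smooth $m_0\geq\tilde m_0$ and $v\geq\tilde v$, supported in $[0,\frac32)$, that are uniformly close to $\tilde m_0$ and $\tilde v$ and strictly larger than them on $[0,1+\delta]$.
\end{proof}

We can now prove Theorem \ref{CounterThm}:
\begin{proof}
We first solve \eqref{BalanceEqn} on the half-plane $\set{\rho\geq0}$. Fix a smooth function $\chi(\rho)\geq0$ that is positive on $[0,2]$ and vanishes on $[3,\infty)$. Let $\omega=\kappa\sqrt k$ and set
$$
p_1=\varphi+\frac{\rho\varphi'-\varphi}{k},\qquad m_1(\rho)=\int_\rho^\infty\Big(\frac{p_1'(t)}{t}+\kappa^2\varphi(t)\Big)dt.
$$
Define
$$
M_{11}=m_0+\frac{\chi}{k^2}+m_1\cos\omega z,\qquad M_{12}=\frac{\kappa\varphi}{\sqrt k}\sin\omega z,\qquad M_{22}=\frac vk+\frac{\chi}{k^2},
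$$
and $p=c_0+p_0+p_1\cos\omega z$, where
$$
p_0(\rho)=\int_\rho^\infty\Big(t\,m_0'(t)+\frac{t\chi'(t)}{k^2}-(k-1)M_{22}(t)\Big)dt
$$
and $c_0$ is a constant chosen so that $p\geq1$. The second equation of \eqref{BalanceEqn} is the definition of $p_1$. The oscillating and constant parts of the first equation are the definitions of $m_1$ and $p_0$, respectively.

As $k\to\infty$, $m_1\to m$ uniformly, and both functions vanish beyond $1+\delta$. Hence, by \eqref{StrictEqn}, for large $k$ the matrix $M$ is nonnegative everywhere and is uniformly positive definite on $\set{\rho\leq2}$. Notice also that $M$ is a multiple of the identity on $\set{\rho\geq\frac32}$. Next, let
$$
\Theta_k(\rho)=p_0+p_1+\rho M_{22}.
$$
This function is supported in $[0,3]$ and converges uniformly, as $k\to\infty$, to
$$
\Theta(\rho)=\varphi(\rho)-\rho\, m_0(\rho)-\int_\rho^\infty(m_0+v)\,dt.
$$
By \eqref{GainEqn}, $\Theta(1)>0$. As $2\rho/(1+\rho^2)$ has a unique maximum at $\rho=1$, it follows that, for all large $k$,
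\begin{equation}\label{PositiveEqn}
\int_0^\infty\Big(\frac{2\rho}{1+\rho^2}\Big)^{k-1}\Theta_k(\rho)\,\frac{d\rho}{\rho}>0.
\end{equation}
Fix such a $k$. From now on, constants may depend on $k$, but not on $L$.

We next restrict $(p,M)$ to $D_L$, for large $L$ with $\omega L\in\pi\mathbb{Z}$, and correct the boundary condition. On $\gamma_L$, with $\vartheta=l/L$,
$$
M(\nu,\tau)=(M_{11}-M_{22})\sin\vartheta\cos\vartheta-M_{12}\cos2\vartheta.
$$
This vanishes where $\rho\geq\frac32$. The remainder of $\gamma_L$ consists of two arcs of bounded length, one at each pole. On these arcs, both $\sin\vartheta=\rho/L$ and $\sin\omega z$ are $O(L^{-1})$ in $C^1$, the latter by the choice of $L$. Hence, there is a smooth function $F(l)$, vanishing where $\rho\geq\frac32$, with
$$
F'=M(\nu,\tau)\quad\mbox{and}\quad\|F\|_{C^2}=O(L^{-1}).
$$
Let $d$ be the distance to $\gamma_L$ in $D_L$, extend $l$ to be constant along normals, and let $\eta$ be a cutoff function equal to $1$ near $0$ and vanishing on $[1,\infty)$. The function $\psi=-F(l)\,d\,\eta(d)$ is supported in $\set{\rho\leq\frac32}$ and has $\|\psi\|_{C^2}=O(L^{-1})$. On $\gamma_L$ it satisfies $\psi=0$ and $\partial_\nu\psi=F$, so $D^2\psi(\nu,\tau)=F'$. Using $\psi$ as an Airy stress function, set
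$$
\hat M=M+(\Delta\psi)I-D^2\psi,\qquad\hat p=p+(k-1)\partial_\rho\psi,
$$
where $\Delta$ is the planar Laplacian. As $(\Delta\psi)I-D^2\psi$ is divergence free, $(\hat p,\hat M)$ still solves \eqref{BalanceEqn}. Moreover, $\hat M(\nu,\tau)=0$ on $\gamma_L$ and, for large $L$, $\hat p\geq0$ and $\hat M\geq0$. Lemma \ref{StressLem} now gives a varifold in $\Omega_L$ with boundary measure
$$
\sigma=(c_0+h_L)\sigma_0,\qquad h_L=\hat p-c_0+\rho\hat M(\nu,\nu).
$$
The functions $h_L$ are uniformly bounded and supported in $\set{\rho\leq3}$. On the part of this set near the south pole, $h_L-\Theta_k(\rho)\to0$ uniformly as $L\to\infty$.

Finally, let $\by=(\mathbf{0},-1)$. The inversion centered at $\by$ that preserves $\Omega_L$ has conformal factor
$$
u=\frac{2L+1}{\rho^2+(1+z)^2}.
$$
It maps each great $(k-1)$-sphere through the poles to itself, and so $\int(u^{k-1}-1)\,d\sigma_0=0$. Therefore,
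$$
\int(u^{k-1}-1)\,d\sigma=\int(u^{k-1}-1)\,h_L\,d\sigma_0.
$$
On the support of $h_L$, one has $u=O(L^{-1})$ near the north pole, while $u/L\to2/(1+\rho^2)$ uniformly near the south pole. Hence,
$$
\lim_{L\to\infty}L^{1-k}\int(u^{k-1}-1)\,d\sigma=\int_0^\infty\Big(\frac{2}{1+\rho^2}\Big)^{k-1}\Theta_k(\rho)\,\rho^{k-2}\,d\rho.
$$
This is positive by \eqref{PositiveEqn}. Taking $L$ large and rescaling $\Omega_L$ to the unit ball completes the proof.
\end{proof}

\appendix
\section{A polynomial inequality}

We verify here the inequality used in the proof of Proposition \ref{KeyProp}. Concavity reduces it to three polynomials in one variable.

\begin{lem}\label{PolyLem}
Suppose $1\leq s\leq R$, $0\leq\mu\leq1$ and $w=s-1-\frac{\mu}{2}(R^2-1)\geq0$. If $A$, $B$ and $C$ are given by \eqref{ABCEqn}, then
$$
\mathcal{D}=AC-B^2>0.
$$
\end{lem}
\begin{proof}
Fix $R\geq1$. The admissible pairs $(s,\mu)$ form the triangle with vertices
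$$
(1,0),\qquad(R,0),\qquad\Big(R,\frac{2}{R+1}\Big).
$$
When $R=1$ this degenerates to the segment $s=1$, $0\leq\mu\leq1$, on which $w=0$. For fixed $s$, both $A$ and $B$ are affine in $\mu$ and $C$ is constant, so $\mathcal{D}$ is concave in $\mu$. Hence, it suffices to consider the two edges $\set{\mu=0}$ and $\set{w=0}$.

On $\set{\mu=0}$ one has $w=s-1$ and $\mathcal{D}$ is a quadratic polynomial in $s$. Its leading coefficient is
\begin{multline*}
9(35R^2+57R+24)(2R^2+3R+1)-9(10R^2+15R+6)^2\\
=-9(30R^4+81R^3+91R^2+51R+12)<0.
\end{multline*}
On $\set{w=0}$ one has $s=1+\frac{\mu}{2}(R^2-1)$ and $\mathcal{D}$ is a quadratic polynomial in $\mu$. Its leading coefficient is
$$
\frac94R^2(R+1)^2\Big(4(2R+1)(5R+4)(R^2-1)-R^2(7R+5)^2\Big).
$$
This is negative, as $40R^2+52R+16<49R^2+70R+25$. Thus, $\mathcal{D}$ is concave on both edges and it is enough to check the vertices. In each case, $C=3R^2(2R^2+3R+1)$.

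At $(s,\mu)=(1,0)$,
$$
A=3R^4+9R^3+9R^2-3R-4,\qquad B=R^2(3R^2+3R+1),
$$
and so
$$
R^{-2}\mathcal{D}=9R^6+63R^5+129R^4+84R^3-25R^2-45R-12.
$$
This is positive for $R\geq1$, since $84>25+45+12$.

At $(s,\mu)=(R,\frac{2}{R+1})$,
$$
A=3R^4+21R^3+69R^2+29R-12,\qquad B=R^2(3R^2+24R+16),
$$
and so
$$
R^{-2}\mathcal{D}=R^3(9R^3+9R^2-60R+90)+(140R^2-21R-36).
$$
For $R\geq1$, the second bracket is positive and the first is at least $18R^2-60R+90>0$.

At $(s,\mu)=(R,0)$,
\begin{align*}
A&=3R^4+24R^3+120R^2+50R-111-72R^{-1},\\
B&=3R^4+33R^3+16R^2-27R-18.
\end{align*}
One computes
\begin{align*}
AC&=18R^8+171R^7+945R^6+1452R^5+144R^4-1281R^3-981R^2-216R,\\
B^2&=9R^8+198R^7+1185R^6+894R^5-1634R^4-2052R^3\\
&\qquad+153R^2+972R+324.
\end{align*}
Hence,
\begin{align*}
\mathcal{D}&=9R^8-27R^7-240R^6+558R^5+1778R^4+771R^3\\
&\qquad-1134R^2-1188R-324.
\end{align*}
Setting $R=1+t$, this becomes
\begin{align*}
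\mathcal{D}&=9t^8+45t^7-177t^6-945t^5+653t^4+8222t^3+13512t^2+7202t+203\\
&=t^4(t-3)^2(9t^2+99t+336)+t^3(180t^2-2371t+8222)\\
&\qquad+13512t^2+7202t+203.
\end{align*}
The quadratic $180t^2-2371t+8222$ is positive, because
$$
2371^2=5621641<5919840=4\cdot180\cdot8222.
$$
It follows that $\mathcal{D}>0$ for all $t\geq0$.
\end{proof}

\end{document}
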